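# Finite coupling effects in interacting quantum dots at arbitrary bias and down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Thingna and Wang applied the modified Redfield solution (MRS) to a double quantum dot. From numerical tests without interaction, they found it correct to second order in the system-lead coupling $\lambda$ near equilibrium. We give an explicit stationary master equation for any finite interacting fermionic system with Lorentzian leads, and prove that every exact steady state satisfies it up to a remainder $c\lambda^6\ell^3/\delta^2$. Here $\ell$ is a logarithm and $\delta$ is the temperature plus the distance between the addition energies and the chemical potentials. The constant does not depend on the system Hamiltonian, the bias or the temperatures, which may vanish. For the double dot this determines the density matrix up to $O(\lambda^4\ell^3)$ and the current up to $O(\lambda^6\ell^3)$, uniformly through level degeneracies. Only zero-temperature resonances and zero-temperature Coulomb blockade are excluded. We also compute the error of the MRS for noninteracting dots and find that it is generically linear in the temperature difference.

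## I. Introduction

Transport experiments on quantum dots often combine strong Coulomb repulsion, a large bias and a temperature below the level broadening. The quantity to be predicted is the steady-state reduced density matrix (RDM). Master equations suit this task because they treat the interaction exactly and expand only in the coupling $\lambda$ to the leads.

The Redfield equation, however, gives the wrong populations at order $\lambda^2$ [1]. The MRS repairs them in equilibrium by analytic continuation of the coherences [2]. Xu, Thingna and Wang extended it to a double quantum dot (DQD) and saw it fail at finite bias [3]. Later work has built the equilibrium correction into a master equation [4], related it to the fourth-order generator for one bath [5], and derived it for fermions [6]. Out of equilibrium one uses the fourth-order kernel of real-time diagrammatics [7], which is a formal expansion without a remainder estimate.

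Existing estimates rely on rapidly decaying lead correlations. Spectral and polymer methods need positive temperature or an integrable correlation function [8–10]. The bounds of Refs. [11,12], which reach arbitrary order, involve its moments. The time-uniform $O(\lambda^2)$ bound of Ref. [13] also assumes fast decay. A sharp Fermi edge produces a $1/s$ tail in time, so none of these bounds survives as $T\to0$. Other rigorous results on interacting dots assume weak interaction [14] or analyze individual expansion coefficients [15].

Our first objective is a second-order steady state that holds at any bias and interaction, with an error bound that is uniform down to $T=0$. We do not claim the formal fourth-order expansion as new. What is new, to our knowledge, is the proof that it describes the true steady state when the temperature is far below the coupling, with a constant independent of the level spacings. Our second objective is to find the exact error of the MRS in the test case of Ref. [3].

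Section II defines the model. Section III derives the stationary equation and compares it with an exact solution and with the MRS. Section IV solves it for interacting dots. Two appendices supply the estimates on the leads.

## II. Biased quantum dots

We set $\hbar=k_B=1$ and take

$$H=H_S+H_B+\lambda V,\qquad V=\sum_\sigma\big(d_\sigma^\dagger B_\sigma+B_\sigma^\dagger d_\sigma\big).\tag{1}$$

Here $H_S$ is any number-conserving Hamiltonian on finitely many orbitals, and $d_\sigma$ annihilates an electron in the orbital attached to lead $\sigma$. The main example is the DQD of Ref. [3],

$$H_S=\varepsilon_Ln_L+\varepsilon_Rn_R-t\,(d_L^\dagger d_R+d_R^\dagger d_L)+Un_Ln_R.\tag{2}$$

The leads are free fermions, with

$$B_\sigma=\int dE\,\sqrt{\frac{\Gamma_\sigma(E)}{2\pi}}\;c_\sigma(E),\qquad \Gamma_\sigma(E)=\frac{\gamma_\sigma}{1+E^2/\varepsilon_D^2},\qquad 0<\gamma_\sigma\le1.\tag{3}$$

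Thus $\lambda^2$ is an energy and $V$ is bounded. We write $A(s)$ for the Heisenberg evolution under the full $H$.

The initial state $\omega_0$ is the product of a number-conserving system state and Fermi states with chemical potentials $\mu_\sigma$ and temperatures $T_\sigma\ge0$. As usual [8,16], a *steady state* $\omega$ is a weak-$*$ limit point of $\tau^{-1}\int_0^\tau\omega_0(\,\cdot\,(s))\,ds$ as $\tau\to\infty$. Such states exist by compactness, are stationary, and coincide with the long-time limit whenever that limit exists. The RDM of $\omega$ is denoted by $\rho$.

Each lead gives an electron channel and a hole channel. We label them by $a$ and set

$$(D_a,B_a,\mu_a)=(d_\sigma,B_\sigma,\mu_\sigma)\quad\text{or}\quad(d_\sigma^\dagger,-B_\sigma^\dagger,-\mu_\sigma).$$

If $\bar a$ is the partner of $a$, then $B_{\bar a}=-B_a^\dagger$ and $V=\sum_aD_a^\dagger B_a=\sum_aB_a^\dagger D_a$. Let $f_a$ be the Fermi function with parameters $\mu_a$ and $T_a=T_\sigma$. Put $\Gamma_a^+=\Gamma_\sigma(1-f_a)$ and $\Gamma_a^-=\Gamma_\sigma f_a$. For $p=\pm1$ define

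$$C_a^p(s)=\int\frac{dE}{2\pi}\,\Gamma_a^p(E)e^{-iEs},\qquad w_a^p(x)=\int_0^\infty ds\,C_a^p(s)e^{ixs}.\tag{4}$$

The $w_a^p$ are the usual Redfield coefficients, and $C_{\bar a}^p(s)=C_a^{-p}(-s)$.

An *addition energy* $\Delta$ is a difference $E_m-E_n$ of eigenvalues of $H_S$, where $m$ has one electron more than $n$. Our estimates involve

$$\delta=\min\Big\{\varepsilon_D,\ \min_{\sigma,\Delta}\big(|\Delta-\mu_\sigma|+T_\sigma\big)\Big\},\qquad \ell=\ln\Big(2+\frac{\varepsilon_D}{\max(T_{\min},\lambda^2)}\Big).\tag{5}$$

The symbols $\lesssim$ and $c$ involve constants that depend only on the numbers of orbitals and leads.

## III. Stationary master equation for fermionic systems

### A. The equation

Write $A\circ_+A'=AA'$ and $A\circ_-A'=A'A$. We split system operators into Bohr components,

$$Z=\sum_xZ_x,\quad[H_S,Z_x]=xZ_x;\qquad D_a=\sum_yD_a^y,\quad[H_S,D_a^y]=-yD_a^y.$$

We say that $Z$ has *type $a$* if it changes the particle number in the same way as $D_a^\dagger$. Its frequencies then satisfy $|x-\mu_a|+T_a\ge\delta$, and so do the frequencies $y$.

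Let $w[x,y]=(w(x)-w(y))/(x-y)$ and $w[x,y,z]$ be the first and second divided differences, which become derivatives at equal arguments. The only ingredient beyond Redfield theory is the single integral

$$I_{ab}^p(x,y,\nu)=\int\frac{dE}{2\pi}\,\Gamma_b^{-p}(E)\,w_a^p[x,y,\nu+E].\tag{6}$$

For $Z$ of type $a$, abbreviate $P_b=\{D_b^\dagger,D_a^y\}$ and $Q_b=\{D_b,Z_x\}$, and define

$$\Phi_a(Z)=i\sum_{p,y}p\,w_a^p(y)\,Z\circ_pD_a^y,\tag{7}$$

$$\Psi_a(Z)=i\sum_{p,b,x,y}\Big[p\sum_\nu I_{ab}^p(x,y,\nu)\,(Q_b)_\nu\circ_pP_b-w_a^p[x,y]\,\Phi_b(Z_x\circ_pP_b)\Big].\tag{8}$$

The generator $\mathcal K=\mathcal K_0+\lambda^2\mathcal K_2+\lambda^4\mathcal K_4$ acts on number-conserving matrices. It is defined by requiring, for all number-conserving $X$,

$$\mathrm{Tr}(X\,\mathcal K\rho)=\mathrm{Tr}\,\rho\Big\{i[H_S,X]-i\sum_a(\lambda^2\Phi_a+\lambda^4\Psi_a)\big([D_a^\dagger,X]\big)\Big\}.\tag{9}$$

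Its first two terms form the Redfield generator. Taking $X=1$ shows that $\mathcal K\rho$ is traceless.

**Theorem 1.** *Let $0<\lambda^2\le\delta/2$. For every steady state and every system operator $Z$ of type $a$ with $\|Z\|\le1$,*

$$\big|\omega(B_aZ)-\mathrm{Tr}\,\rho\,[\lambda\Phi_a(Z)+\lambda^3\Psi_a(Z)]\big|\le c\,\frac{\lambda^5\ell^3}{\delta^2}.\tag{10}$$

*Consequently,*

$$\|\mathcal K\rho\|_1\le c\,\frac{\lambda^6\ell^3}{\delta^2}.\tag{11}$$

The temperature enters only through $\delta$ and $\ell$, and $\ell\le\ln(2+\varepsilon_D/\lambda^2)$ even at $T=0$. Some restriction on $\lambda^2/\delta$ is unavoidable. A single wide-band level at $T=0$ has occupation $\frac12-\frac1\pi\arctan[2(\varepsilon-\mu)/\lambda^2\gamma]$, and its weak-coupling series diverges once $\lambda^2\gamma>2|\varepsilon-\mu|$.

### B. Derivation

As in Refs. [11,12], we use Gaussian integration by parts and bound the resulting multi-time correlations. Two further steps remove the need for finite moments. We smooth the Fermi edge on a scale far below $\lambda^2$, at a cost controlled in operator norm. We then use stationarity to move the time evolution from one operator to the other, so that both oscillations can be integrated exactly.

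*Smoothing the edge.* Put $\eta=\lambda^{10}/\varepsilon_D^4$. In the functions (4) and (6), replace each $T_a$ by $\max(T_a,\eta)$. The state $\omega$ is left unchanged. By Appendix A, this alters $\lambda\Phi_a+\lambda^3\Psi_a$ by

$$\lesssim\lambda\eta/\delta+\lambda^3\eta\ell/\delta^2\lesssim\lambda^5\ell/\delta^2.$$

It therefore suffices to prove (10) with the smoothed functions. Define

$$\mathcal E(r)=\int_0^rdr'\,e^{ixr'+iy(r-r')},\qquad\kappa(u)=\int_0^\infty dr\,C_a^p(u+r)\,\mathcal E(r).$$

Appendix A shows that

$$|C_a^p(s)|\lesssim\frac1{|s|},\qquad\|C_a^p\|_{L^1}\lesssim\ell,\qquad\|\kappa\|_\infty\lesssim\frac1\delta,\qquad\|\kappa\|_{L^1}\lesssim\frac\ell{\delta^2},\tag{12}$$

and that

$$\kappa(0)=-iw_a^p[x,y],\qquad\int_0^\infty du\,\kappa(u)\,C_b^{-p}(-u)\,e^{i\nu u}=-I_{ab}^p(x,y,\nu).\tag{13}$$

*Eliminating the lead field.* Appendix B gives an identity of Meir–Wingreen type [17],

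$$\omega(B_aZ)=i\lambda\sum_{p,x,y}p\int_0^\infty ds\,C_a^p(s)\,g(s)+O(\sqrt\eta),\qquad g(s)=\omega\big(Z_x\circ_pD_a^y(-s)\big).\tag{14}$$

Since $\delta\le\varepsilon_D$, we have $\sqrt\eta\le\lambda^5/\delta^2$.

*Two exact integrations.* We first differentiate the factor $D_a^y(-s)$. We then use stationarity to transfer the time dependence to $Z_x$ and differentiate again. This gives

$$(\partial_s-iy)g=g_1,\qquad g_1(s)=-i\lambda\,\omega\big(Z_x(s)\circ_p[V,D_a^y]\big),$$

$$(\partial_s-ix)g_1=g_2,\qquad g_2(s)=\lambda^2\,\omega\big([V,Z_x](s)\circ_p[V,D_a^y]\big).$$

Hence $g(s)=e^{iys}g(0)+\mathcal E(s)g_1(0)+\int_0^s\mathcal E(s-u)g_2(u)\,du$. The smoothed $C_a^p$ decays exponentially, so we may interchange integrals and obtain

$$\int_0^\infty C_a^p\,g\,ds=w_a^p(y)\,g(0)+\kappa(0)\,g_1(0)+\int_0^\infty\kappa\,g_2\,du.\tag{15}$$

Inserted in (14), the first term yields exactly $\lambda\,\mathrm{Tr}\rho\,\Phi_a(Z)$.

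*Estimating the other two terms.* The commutators are $[V,D_a^y]=-\sum_bB_bP_b$ and $[V,Z_x]=\sum_bB_b^\dagger Q_b$. Therefore

$$g_1(0)=-i\lambda p\sum_b\omega\big(B_b\,(Z_x\circ_pP_b)\big),\tag{16}$$

where $Z_x\circ_pP_b$ has type $b$. The one-field bound (B5) gives $|g_1(0)|\lesssim\lambda^2\ell$. The two-field bound (B6) gives

$$g_2(u)=-\lambda^2\sum_bC_b^{-p}(-u)\,\omega\big(Q_b(u)\circ_pP_b\big)+O(\lambda^4\ell^2).$$

Let $Q_b^0(u)=\sum_\nu e^{i\nu u}(Q_b)_\nu$ be the free evolution of $Q_b$. Duhamel's formula reads

$$Q_b(u)-Q_b^0(u)=i\lambda\int_0^u[V,Q_b^0(u-s)](s)\,ds.$$

By (B5), replacing $Q_b(u)$ with $Q_b^0(u)$ changes $\omega(Q_b(u)\circ_pP_b)$ by $\lesssim\lambda^2\ell u$. The factor $u$ is cancelled by $|C_b^{-p}(-u)|\lesssim1/u$. Thus, *uniformly in $u\ge0$*,

$$|g_2(u)-\bar g_2(u)|\lesssim\lambda^4\ell^2,\qquad\bar g_2(u)=-\lambda^2\sum_bC_b^{-p}(-u)\,\mathrm{Tr}\,\rho\,\big(Q_b^0(u)\circ_pP_b\big).\tag{17}$$

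We now use (15) twice. First we keep only its leading term. With $\|\bar g_2\|_{L^1}\lesssim\lambda^2\ell$ and (12), we find

$$|\omega(B_aZ)-\lambda\,\mathrm{Tr}\rho\,\Phi_a(Z)|\lesssim r,\qquad r=\frac{\lambda^3\ell}\delta+\frac{\lambda^5\ell^3}{\delta^2}.\tag{18}$$

Next we insert (18) in (16), and replace $g_2$ by $\bar g_2$ in (15). By (13), the resulting terms add up to $\lambda^3\,\mathrm{Tr}\rho\,\Psi_a(Z)$. The remaining error is

$$\lesssim\sqrt\eta+\lambda^2r\,\|\kappa\|_\infty+\lambda^5\ell^2\|\kappa\|_{L^1}\lesssim\frac{\lambda^5\ell^3}{\delta^2},$$

where we used $\lambda^2\le\delta$. This proves (10).

Finally, stationarity gives $\omega([H,X])=0$, and $[V,X]=-\sum_aB_a[D_a^\dagger,X]$. Applying (10) to each $[D_a^\dagger,X]$ proves (11). ∎

### C. Comparison with an exact solution and with the MRS

Take the DQD with $U=0$, $\Gamma_L=\Gamma_R=\Gamma$ and positive temperatures, which is the test case of Ref. [3]. Let $|\alpha\rangle$, $\alpha=1,2$, be the one-electron eigenstates, with energies $E_1>E_2$. Define

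$$F_\alpha=\sum_\sigma|\langle\sigma|\alpha\rangle|^2f_\sigma,\qquad\Lambda_\alpha(x)=\mathrm P\!\int\frac{dE}{2\pi}\,\frac{\Gamma(E)F_\alpha(E)}{x-E},\qquad\Lambda(x)=\frac{x\,\Gamma(x)}{2\varepsilon_D}.$$

The self-energy is the scalar $\lambda^2(\Lambda-i\Gamma/2)$, and the exact steady state is Gaussian [18]. Its mode occupations are

$$\langle n_\alpha\rangle=\int\frac{dE}{2\pi}\,\frac{\lambda^2\Gamma F_\alpha}{|E-E_\alpha-\lambda^2(\Lambda-i\Gamma/2)|^2}=F_\alpha+\lambda^2(\Lambda F_\alpha-\Lambda_\alpha)'+O(\lambda^4).\tag{19}$$

Here and below, functions with index $\alpha$ are evaluated at $E_\alpha$. The coherence between the modes is $O(\lambda^2)$, so the many-body populations factorize up to $O(\lambda^4)$.

Equation (19) provides a check on (8). For a single level with lead occupation $F$, only one channel $b$ contributes, and $P_b=Q_b=1$. The products $\Gamma^+\Gamma^-$ cancel in $\mathrm{Re}(I^+-I^-)$, leaving $-\frac12[\Gamma(\Lambda F-\Lambda_F)]'$, where $\Lambda_F$ is defined like $\Lambda_\alpha$. The condition $\mathrm{Im}\,\mathrm{Tr}\rho\,[\Phi+\lambda^2\Psi](d^\dagger)=0$ then reproduces (19).

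We now evaluate the MRS, given by Eqs. (16) and (17) of Ref. [3] followed by normalization. For a state $n=(n_1,n_2)$, introduce the level shifts $s_\alpha$, the escape rates $k_\alpha$ and the effective inverse temperatures $\beta_\alpha$:

$$s_\alpha=n_\alpha\Lambda(E_\alpha)-\Lambda_\alpha,\qquad k_\alpha=\Gamma(E_\alpha)\,|n_\alpha-F_\alpha|,\qquad\beta_\alpha=-\frac{F_\alpha'}{F_\alpha(1-F_\alpha)}.$$

The MRS terms that contain derivatives of the level shifts reproduce the part $\Lambda'F_\alpha-\Lambda_\alpha'$ of (19). The remaining part, $\Lambda F_\alpha'$, contributes $-\rho_{nn}^{(0)}\sum_\alpha\beta_\alpha(s_\alpha-\langle s_\alpha\rangle)$ to the exact populations, with averages taken in $\rho^{(0)}$.

In its place the MRS has the normalized form of $(s_1+s_2)\,\partial\rho_{nn}^{(0)}/\partial E_n$. Its prescription for this derivative evaluates to

$$\frac{\partial\rho^{(0)}_{nn}}{\partial E_n}=-\rho^{(0)}_{nn}\,\frac{k_1\beta_1+k_2\beta_2}{k_1+k_2}.$$

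Subtraction gives the error in closed form:

$$\rho^{(2)}_{\mathrm{MRS},nn}-\rho^{(2)}_{nn}=(\beta_1-\beta_2)\,\rho^{(0)}_{nn}\,\big(q_n-\langle q\rangle\big),\qquad q_n=\frac{k_2s_1-k_1s_2}{k_1+k_2}.\tag{20}$$

To first order in the bias, $\ln[F_\alpha/(1-F_\alpha)]$ is the weighted mean of $\ln[f_\sigma/(1-f_\sigma)]$. Hence

$$\beta_1-\beta_2=\frac{\varepsilon_L-\varepsilon_R}{E_1-E_2}\Big(\frac1{T_L}-\frac1{T_R}\Big)+O(\text{bias}^2).\tag{21}$$

It remains to see that the equilibrium $q_n$ depends on $n$. As $T\to\infty$, changing $n_1$ changes $q_n$ by $\pm\Gamma(E_2)\Lambda(E_1)/[\Gamma(E_1)+\Gamma(E_2)]$, and similarly for $n_2$. At least one of these changes is nonzero. By analyticity in $T$, $q_n$ depends on $n$ at all but a discrete set of temperatures.

For detuned dots, the error of the MRS is therefore *linear* in $T_L-T_R$, so the MRS does not give the correct linear thermal response. This is easy to miss in the test of Ref. [3]. There the error is quadratic in $\mu_L-\mu_R$, and the prefactor in (21) is only about $-0.1$.

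## IV. Effect of Coulomb interaction and level degeneracy

To pass from (11) to the RDM, we must invert $\mathcal K$ on traceless matrices. For the DQD, let

$$k_\alpha^\pm(E)=\sum_\sigma|\langle\sigma|\alpha\rangle|^2\,\Gamma_\sigma^\pm(E)$$

be the rates for emptying ($+$) and filling ($-$) mode $\alpha$, with $\Gamma_\sigma^\pm$ taken in the electron channel. The summed rate for leaving the one-electron states is

$$G=\sum_\alpha\big[k_\alpha^+(E_\alpha)+k_\alpha^-(E_\alpha+U)\big].$$

It does not depend on the choice of basis when $E_1=E_2$. It vanishes only when both temperatures are zero and the dots are Coulomb blockaded.

**Theorem 2.** *Let $\mathcal P$ be a compact set of parameters $(H_S,\gamma_\sigma,\varepsilon_D,\mu_\sigma,T_\sigma)$, with $T_\sigma=0$ allowed, on which $\delta>0$. Assume that one of the following holds throughout $\mathcal P$.*

*(a) Levels with equal particle number are nondegenerate, and the Pauli rate equation has a unique stationary distribution.*

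*(b) The system is the DQD (2) with $U\ge0$ and $G>0$. Degeneracy is allowed.*

*Then there are $\lambda_0,C>0$, depending only on $\mathcal P$, such that for $0<\lambda\le\lambda_0$ the equations $\mathcal K\tilde\rho=0$, $\mathrm{Tr}\tilde\rho=1$ have a unique solution. Every steady state satisfies*

$$\|\rho-\tilde\rho\|_1\le C\lambda^4\ell^3.\tag{22}$$

*The particle current out of lead $\sigma$, with $a$ its electron channel, satisfies*

$$\big|J_\sigma+2\lambda^2\,\mathrm{Im}\,\mathrm{Tr}\,\tilde\rho\,[\Phi_a+\lambda^2\Psi_a](d_\sigma^\dagger)\big|\le C\lambda^6\ell^3.\tag{23}$$

*Proof.* It suffices to show that $\|\mathcal KY\|_1\ge C^{-1}\lambda^2\|Y\|_1$ for traceless $Y$. Indeed, $\mathcal K$ is then bijective on traceless matrices, which gives $\tilde\rho$. The bound (22) follows from (11), and (23) follows from (10) and $J_\sigma=-2\lambda\,\mathrm{Im}\,\omega(B_\sigma d_\sigma^\dagger)$.

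Suppose the inequality fails. By Appendix A, $\mathcal K_2$ is continuous and $\mathcal K_4$ is bounded on $\mathcal P$. We then find a convergent sequence of parameters, couplings $\lambda_j\to0$, and traceless $Y_j\to Y\ne0$ such that

$$(\lambda_j^{-2}\mathcal K_0+\mathcal K_2)Y_j\to0.$$

In case (a), this forces $Y$ to be diagonal and to solve the Pauli equation. Since $Y$ is traceless, $Y=0$, which is a contradiction.

In case (b), we pass to a subsequence with one of two behaviors.

- If $(E_1-E_2)/\lambda_j^2\to\infty$, then $Y$ is diagonal in the limit of the eigenbases and solves the Pauli equation in that basis.
- If the ratio stays bounded, then $\lambda_j^{-2}\mathcal K_0\to-i[h,\cdot\,]$ for some Hermitian $h$ on the one-electron space. The limiting $H_S$ depends only on the particle number. On number-conserving matrices, $\mathcal K_2$ then has Lindblad form, with jumps in the basis of the two dots.

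Either way, $Y$ is annihilated by a Lindblad generator with the following jumps, for some orthonormal one-electron basis $|\alpha\rangle$. The jumps $|0\rangle\leftrightarrow|\alpha\rangle$ have rates $k_\alpha^\mp(E_\alpha)$. The jumps $|\bar\alpha\rangle\leftrightarrow|12\rangle$ have rates $k_\alpha^\mp(E_\alpha+U)$. Here $\bar\alpha$ is the other mode and $|12\rangle$ is the doubly occupied state.

We may take $Y$ Hermitian. Its positive and negative parts are then nonzero and stationary, and their supports $\mathcal V,\mathcal V'$ are invariant under every jump [19]. These supports are orthogonal and split according to particle number.

Since $G>0$, at most one direction in the one-electron space has no outgoing jump. So one of the supports, say $\mathcal V$, contains $|0\rangle$ or $|12\rangle$.

Suppose $|0\rangle\in\mathcal V$. For each $\alpha$, at least one of the jumps $|0\rangle\leftrightarrow|\alpha\rangle$ is present. If it is $|0\rangle\to|\alpha\rangle$, then $|\alpha\rangle\in\mathcal V$. If it is $|\alpha\rangle\to|0\rangle$, then any overlap of $\mathcal V'$ with $|\alpha\rangle$ would put $|0\rangle$ in $\mathcal V'$. In both cases $\mathcal V'\perp|\alpha\rangle$, so $\mathcal V'=\mathbb C|12\rangle$.

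Invariance of $\mathcal V'$ now requires $k_\alpha^+(E_\alpha+U)=0$, and hence $k_\alpha^-(E_\alpha+U)>0$. Because $U\ge0$ and Fermi functions are nonincreasing, also $k_\alpha^-(E_\alpha)>0$. Thus $|12\rangle$ can be reached from $|0\rangle$ and lies in $\mathcal V$, a contradiction.

If instead $|12\rangle\in\mathcal V$, the same reasoning gives $\mathcal V'=\mathbb C|0\rangle$. This is the case just excluded, with the supports exchanged. ∎

In case (a), the result can be written order by order. Let $\Pi$ project on the populations. Then

$$\rho=\rho^{(0)}+\lambda^2\rho^{(2)}+O(\lambda^4\ell^3),$$

where $\rho^{(0)}$ is the Pauli solution, $\mathrm{Tr}\rho^{(2)}=0$, and

$$\rho^{(2)}_{mn}=\frac{(\mathcal K_2\rho^{(0)})_{mn}}{i(E_m-E_n)}\quad(m\ne n),\qquad\Pi\mathcal K_2\rho^{(2)}=-\Pi\mathcal K_4\rho^{(0)}.\tag{24}$$

To see this, add an off-diagonal term of order $\lambda^4$ to $\rho^{(0)}+\lambda^2\rho^{(2)}$ so that $\mathcal K$ applied to the sum is $O(\lambda^6)$. The inverse bound then shows that the sum differs from $\tilde\rho$ by $O(\lambda^4)$.

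The coherences in (24) are those of Ref. [3]. The populations replace the MRS and are correct at any bias and interaction. For weak interdot tunneling and small detuning, where $E_1-E_2\lesssim\lambda^2$, the expansion (24) breaks down. The bound (22) still holds there, and $\tilde\rho$ is found from one $6\times6$ linear system.

## V. Conclusion

We have obtained the steady state of an interacting fermionic system through order $\lambda^2$, and its current through order $\lambda^4$, at arbitrary bias. The remainder estimate is uniform down to zero temperature, and for the DQD it is also uniform through level degeneracy. The parameter that controls the stationary equation is $\lambda^2/\delta$, up to logarithms. The temperature therefore need not exceed the coupling, provided the addition energies stay away from the chemical potentials. The MRS, by contrast, can fail already in linear thermal response.

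Several questions remain. The resonant regime $\delta\lesssim\lambda^2$ is not covered. In zero-temperature Coulomb blockade Theorem 1 holds, but we have not bounded the inverse of $\mathcal K$. We show that all steady states lie within the stated error, without proving that they coincide. The power of $\ell$ is probably not optimal, and the constants grow with the number of orbitals.

## Appendix A: Lead correlation functions

Fix a channel, write $z=\mu+\xi-i\zeta$, and choose $0\le h\le\min(T,\varepsilon_D/4)$. For $s>0$, deform the energy integral in (4) onto two rays that start at $\mu-ih$ and descend to the left and right at an angle $\varphi$ to the horizontal. The pole $-i\varepsilon_D$ lies at least $3\varepsilon_D/4$ from the vertex. For one of the choices $\varphi=\pi/6$ and $\varphi=\pi/3$, its distance from both rays is therefore $\gtrsim\varepsilon_D$.

In the swept region $\zeta\le T+\sqrt3|\xi|$, and there $f$ and $1-f$ are bounded by an absolute constant. Indeed, $e^{\pm(z-\mu)/T}$ has positive real part if $|\xi|\le T/4$, and otherwise its modulus stays away from 1. At $T=0$ we continue $f$ as 1 on the left and 0 on the right. It follows that

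$$C^p(s)=\int m(dz)\,e^{-izs}.\tag{A1}$$

As a measure in the depth $\zeta$, $|m|$ has density $\lesssim(1+\zeta/\varepsilon_D)^{-2}$ on $\zeta\ge h$, plus at most a point mass $\lesssim\varepsilon_D$ at $\zeta=\varepsilon_D$.

Let $m'$ be the measure representing $C_{\bar b}^p(u)=C_b^{-p}(-u)$. Integrating the exponentials gives

$$w(x)=\int\frac{i\,m(dz)}{x-z},\qquad\kappa(u)=-\int\frac{e^{-izu}\,m(dz)}{(x-z)(y-z)},\qquad I=\iint\frac{i\,m(dz)\,m'(dz')}{(x-z)(y-z)(\nu-z-z')}.\tag{A2}$$

The identities (13) follow directly.

Now take $h=\min(T,\varepsilon_D/4)$. On the rays, $|x-z|\ge\zeta\ge h$ and $|x-z|\ge|x-\mu|-\sqrt3\zeta$. At the pole, $\zeta=\varepsilon_D\ge\delta$. Hence $|x-z|\gtrsim\delta+\zeta$ on the support of $m$, and likewise for $y$. Also $|\nu-z-z'|\ge\zeta+\zeta'$. Integration over $\zeta$ yields

$$|C^p(s)|\lesssim\frac1{|s|},\qquad\|\kappa\|_\infty\lesssim\frac1\delta,\qquad\|C^p\|_{L^1}+\delta^2\|\kappa\|_{L^1}\lesssim\ln\Big(2+\frac{\varepsilon_D}T\Big),\qquad|w|+\delta|I|\lesssim\ln\Big(2+\frac{\varepsilon_D}\delta\Big).$$

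Negative times are covered by $C^p(-s)=C^p(s)^*$. For the smoothed temperatures $T\ge\eta$, both logarithms are $\lesssim\ell$, which proves (12). The last bound holds at $T=0$ as well, so $\mathcal K_4$ is bounded on $\mathcal P$. By dominated convergence, $w$ is jointly continuous in its argument and in the parameters where $\delta>0$. Hence $\mathcal K_2$ is continuous on $\mathcal P$.

It remains to compare a temperature $T<\eta$ with $\eta$. Use $h=0$ for both. Since $\eta\le\delta/2$, we have $|x-\mu|\ge\delta/2$, so $|x-z|\gtrsim\delta+\zeta$ still holds. In the swept region, both Fermi functions differ from the step function by $\lesssim e^{-|\xi|/\eta}\le e^{-\zeta/(\sqrt3\eta)}$. The difference of the two measures carries this extra factor. By (A2), the quantities $w$, $w[x,y]$ and $I$ change by $\lesssim\eta/\delta$, $\eta/\delta^2$ and $\eta\ell/\delta^2$, respectively. This gives the estimate used in Sec. III B.

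## Appendix B: Incoming fields

We use input fields in the sense of Ref. [20]. Let $\tilde f_a$ be the smoothed Fermi function, and put $\phi^+=1-\tilde f_a$ and $\phi^-=\tilde f_a$. The $C_a^p$ below are the smoothed functions.

Write $B_a[\phi]$ for the field $B_a$ with its form factor multiplied by $\phi(E)$. Free evolution for a time $s$ multiplies $\phi$ by $e^{-iEs}$. Moreover,

$$\{B_a[\phi],B_b^\dagger\}=\delta_{ab}\int\frac{dE}{2\pi}\,\phi\,\Gamma_\sigma,\qquad[V,B_a[\phi]]=-D_a\int\frac{dE}{2\pi}\,\phi\,\Gamma_\sigma.$$

Differentiation shows that

$$b_a^p(u)=B_a[\phi^pe^{-iE(u-\tau)}](\tau)+i\lambda\int_{-\infty}^\tau ds\,C_a^p(u-s)\,D_a(s)\tag{B1}$$

does not depend on $\tau$. Put $b_a=b_a^++b_a^-$ and $C_a=C_a^++C_a^-$. Three choices of $\tau$ give the properties we need.

First, $\tau\to-\infty$ gives

$$\{b_a^p(u),b_{a'}^\dagger(u')\}=\delta_{aa'}C_a^p(u-u'),\qquad b_a^\dagger=-b_{\bar a},\qquad\|b_a\|^2\le\varepsilon_D.$$

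Second, $\tau=u$ gives

$$B_a(u)=b_a(u)-i\lambda\int_0^\infty ds\,C_a(s)\,D_a(u-s).\tag{B2}$$

Third, let $X$ be a system operator of definite parity and choose $\tau$ equal to its time. Its graded commutator with $b_a^p$ is then

$$[b_a^p(u),X(\tau)\}=i\lambda\int_{-\infty}^\tau ds\,C_a^p(u-s)\,[D_a(s),X(\tau)\}.\tag{B3}$$

The state of the leads enters through Wick's theorem. For every odd operator $Y$,

$$\omega_0(B_a[\phi]\,Y)=\omega_0\big(\{B_a[(1-f_a)\phi],Y\}\big).$$

For $|\phi|\le1$, replacing $f_a$ by $\tilde f_a$ costs at most $2\|B_a[f_a-\tilde f_a]\|\,\|Y\|\lesssim\sqrt\eta\,\|Y\|$. Apply this to $b_a(u+s)Y(s)$, using (B1) with $\tau=0$. The integral in (B1) vanishes in norm as $s\to\infty$. Averaging over $s$ therefore gives, in every steady state,

$$\big|\omega(b_a(u)Y)-\omega(\{b_a^+(u),Y\})\big|\lesssim\sqrt\eta\,\|Y\|.\tag{B4}$$

Taking $Y=Z$ and using (B2) and (B3) gives (14).

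Call a *string* a product of a bounded number of system operators, each of definite parity and norm $\lesssim1$, taken at arbitrary times. By (B3) and (12), the graded commutator of $b_a^p(u)$ with a string is an integral over strings with total weight $\lesssim\lambda\ell$. By (B2), so is $B_a(u)-b_a(u)$.

For strings $A$ and $A'$ we claim that

$$|\omega(A\,b_a(u)\,A')|+|\omega(A\,B_a(u)\,A')|\lesssim\lambda\ell.\tag{B5}$$

Both terms vanish by parity if $AA'$ is even. Otherwise, commute $b_a(u)$ to the left and apply (B4) and (B3), noting that $\sqrt\eta\le\lambda$. The bound for $B_a(u)$ then follows from (B2).

Finally, for even system operators $P,Q$ of norm $\lesssim1$ we claim that

$$\big|\omega\big(P(u)B_a(u)B_{a'}^\dagger(u')Q(u')\big)-\delta_{aa'}C_a^+(u-u')\,\omega\big(P(u)Q(u')\big)\big|\lesssim\lambda^2\ell^2.\tag{B6}$$

Replace both lead fields by incoming fields, and commute $b_a(u)$ past $P(u)$. Each correction has weight $\lesssim\lambda\ell$ and contains one remaining field, so it is $\lesssim\lambda^2\ell^2$ by (B5). Next apply (B4) with $Y=P(u)\,b_{a'}^\dagger(u')\,Q(u')$, at a cost $\lesssim\sqrt{\eta\varepsilon_D}\le\lambda^2$. Suppressing time arguments,

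$$\{b_a^+,Y\}=P\,\{b_a^+,b_{a'}^\dagger\}\,Q+[b_a^+,P]\,b_{a'}^\dagger\,Q-P\,b_{a'}^\dagger\,[b_a^+,Q].$$

The first term is the main term of (B6). The other two have expectation $\lesssim\lambda^2\ell^2$ by (B3) and (B5). This proves (B6). The opposite order of the two fields follows from $B_a^\dagger=-B_{\bar a}$.

## References

1. C. H. Fleming and N. I. Cummings, Phys. Rev. E **83**, 031117 (2011).
2. J. Thingna, J.-S. Wang, and P. Hänggi, J. Chem. Phys. **136**, 194110 (2012); Phys. Rev. E **88**, 052127 (2013).
3. X. Xu, J. Thingna, and J.-S. Wang, arXiv:1610.00866.
4. T. Becker, A. Schnell, and J. Thingna, Phys. Rev. Lett. **129**, 200403 (2022).
5. D. Davidovic, arXiv:2607.00193.
6. D. J. Strachan, arXiv:2611.03089.
7. J. König, H. Schoeller, and G. Schön, Phys. Rev. Lett. **78**, 4482 (1997); M. Leijnse and M. R. Wegewijs, Phys. Rev. B **78**, 235424 (2008); S. Koller, M. Grifoni, M. Leijnse, and M. R. Wegewijs, Phys. Rev. B **82**, 235307 (2010).
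8. V. Jakšić and C.-A. Pillet, Commun. Math. Phys. **226**, 131 (2002).
9. W. De Roeck and A. Kupiainen, arXiv:1005.1080.
10. M. Merkli, arXiv:2105.00023.
11. F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).
12. J. Agerskov and F. Nathan, arXiv:2603.04504.
13. J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
14. H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, arXiv:1305.4410.
15. H. D. Cornean and V. Moldoveanu, arXiv:1104.5412.
16. D. Ruelle, J. Stat. Phys. **98**, 57 (2000).
17. Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).
18. A. Dhar, K. Saito, and P. Hänggi, Phys. Rev. E **85**, 011126 (2012).
19. B. Baumgartner and H. Narnhofer, J. Phys. A **41**, 395303 (2008).
20. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
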